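\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}

\title{A short proof of the sharp selector theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Pham's sharp version of Talagrand's selector process conjecture: if a family of weighted sets is not $p$-small, then with probability at least $1-2^{-s-1}$ a random set of density $O(sp)$ misses at most a $2^{-s}$ fraction of the weight of some member. We prove a stronger statement about the initial segments of ordered sets. The argument uses the form of the minimum fragment method due to OpenAI and to Fischer and Person. The sharp density comes from testing only a sparse set of initial segments. The failure probability comes from a self-bounding inequality, which removes the need for Bell's version of the Kahn--Kalai theorem.
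\end{abstract}

\maketitle

\section{Introduction}

Two well-known conjectures predicted that the behavior of a random subset of a finite set is controlled by union bounds. The first, due to Talagrand \cite{Tal06,Tal10}, concerns suprema of positive selector processes. The second, due to Kahn and Kalai \cite{KK}, concerns thresholds of increasing properties. Park and Pham proved both \cite{PPT,PPK}, and Pham \cite{Pham} then found a single sharp theorem that contains them. The purpose of this paper is to give a simple proof of that theorem.

Let $X$ be a finite set. We write $X_p$ for the random subset of $X$ that includes the elements independently with probability $p$, and set $X_p=X$ when $p\ge1$. A family $\cG\subseteq2^X$ \emph{covers} $\cH\subseteq 2^X$ if each member of $\cH$ contains a member of $\cG$. We call $\cH$ \emph{$p$-small} if some cover $\cG$ satisfies $\sum_{G\in\cG}p^{|G|}\le1/2$. A \emph{system of weights} on $\cH$ assigns to each $H\in\cH$ a function $\lambda_H:X\to[0,1]$ that vanishes outside $H$ and has $\lambda_H(H)\ge1$, where $\lambda_H(Y)=\sum_{x\in Y}\lambda_H(x)$.

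In this language, Talagrand's conjecture takes the following form.

\begin{theo}[Park and Pham \cite{PPT}]\label{thm:selector}
For some absolute constant $c>0$, every system of weights on a family $\cH$ that is not $p$-small satisfies $\E\max_{H\in\cH}\lambda_H(X_p)\ge c$.
\end{theo}

We state the Kahn--Kalai conjecture with the optimal dependence on the failure probability, which is due to Bell.

\begin{theo}[Park and Pham \cite{PPK}; Bell \cite{Bell}]\label{thm:kk}
For some absolute constant $K$, if $\cH$ is not $p$-small, its members have size at most $\ell\ge 1$, and $0<\eps<1$, then $X_{Kp\log(2\ell/\eps)}$ contains a member of $\cH$ with probability at least $1-\eps$.
\end{theo}

\subsection{The sharp selector theorem}

The result that we reprove is the following. The order $sp$ of the density cannot be improved \cite[Section 2]{Pham}.

\begin{theo}[{Pham \cite[Theorem 1.4]{Pham}}]\label{thm:sharp}
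There is an absolute constant $C$ with the following property. Suppose that $0<p\le1$, that $\cH\subseteq2^X$ is not $p$-small, and that $(\lambda_H)$ is a system of weights on $\cH$. Then for every integer $s\ge1$,
\[
 \P\Bigl(\max_{H\in\cH}\lambda_H(X_{Csp})\ge1-2^{-s}\Bigr)\ge1-2^{-s-1}.
\]
\end{theo}

We obtain it, with $C=1760$, from a statement without weights. Suppose that each $H\in\cH$ carries its own linear order, with no compatibility required between different members. Let $H[j]$ consist of the first $\min\{j,|H|\}$ elements of $H$, and for $Y\subseteq X$ put
\[
 \delta(H,Y)=\max_{j\ge1}\frac{|H[j]\setminus Y|}{j}.
\]

\begin{theo}\label{thm:ordered}
Let $0<p\le1$, and let $\cH\subseteq2^X$ be a family of linearly ordered sets that is not $p$-small. Then for every integer $b\ge1$,
\[
 \E\min_{H\in\cH}\delta(H,X_{440bp})\le2^{1-b}.
\]
\end{theo}

Theorem \ref{thm:kk} is a consequence of this as well. If $|H|\le\ell$ and $H\not\subseteq Y$, then $\delta(H,Y)\ge1/\ell$ in any order. By Markov's inequality, the probability that $X_{440bp}$ contains no member of $\cH$ is therefore at most $\ell2^{1-b}$, and we take $b=\lceil\log(2\ell/\eps)\rceil$.

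\subsection{Earlier proofs and related arguments}

The only earlier proof of Theorem \ref{thm:sharp} that we know is the original one. It introduced \emph{towers of minimum fragments}, extending the method of \cite{PPT,PPK}, which in turn grew out of \cite{ALWZ,FKNP}. That proof rounds the weights to powers of $4^s$ and treats heavy, intermediate and light elements by separate conditions, tied together by a potential function with an optimized cutoff. It bounds the size vectors of towers by a separate counting argument. Finally, it handles small towers by sprinkling, using Theorem \ref{thm:kk} as an input.

Two recent papers on fractional expectation thresholds are close to ours. OpenAI \cite[Section 2]{OAI} combined towers with the truncated weights of Bednorz, Martynek and Meller \cite{BMM} to prove a multiscale selector estimate. Its $i$th level has density $256^ip$, so it captures a $1-2^{-s}$ fraction of the weight at density of order $256^sp$, with probability $9/10$. Fischer and Person \cite{FP} replaced the truncated weights by conditions on initial segments, again with geometrically growing densities. Such densities suffice for rounding fractional covers, but they do not give Theorem \ref{thm:sharp}.

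Our framework is the one developed in these papers. Definition \ref{def:witness} is the notion of proper capturing in \cite[Definition 3.8]{FP} with different allowances. The proof of Lemma \ref{lem:contain} is the one-level delay argument of \cite{OAI}, in the form used in \cite[Lemma 4.5]{FP}. The change of measure appears in both papers, and the summation by parts in \cite{FP}. We add two steps. Lemma \ref{lem:count} shows that all levels can have the same density if only a sparse set of initial segments is tested; the spacing is suggested by Pham's rounding of the weights. Lemma \ref{lem:self} then yields the failure probability from the same count. Our proof needs no rounding of weights, no division of the elements into types, no separate treatment of small towers, and no outside theorem.

\subsection{Organization}

Section \ref{sec:proof} contains the proofs of Theorems \ref{thm:sharp} and \ref{thm:ordered}. Logarithms are to base $2$, and we write $[m]=\{1,\dots,m\}$ and $y_+=\max\{y,0\}$. The constants have not been optimized.

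\section{A proof of the sharp selector theorem}\label{sec:proof}

\subsection{Proof strategy and difficulty}

We expose the random set in $m=2b$ steps $W_1\subseteq\dots\subseteq W_m$, each adding density $q=O(p)$. We look for a member of $\cH$ in which the uncovered part of each initial segment halves at every step. If there is none, then for each $H\in\cH$ we repair the chain by adding a minimal collection of elements of $H$. The added sets cover $\cH$. A set of size $t$ contributes a factor $(p/q)^t$ after a change of measure, so we need to recover it from the repaired chain with only $2^{O(t)}$ choices.

There are two difficulties. First, minimality confines the elements added at any one step to a set of $O(t)$ candidates, which gives $O(mt)$ candidates in all. This would cost a further factor of $m$ in the density. We therefore test only the segments whose length is a power of $2^b$. The bound on the number of candidates then halves from each step to the next, apart from at most two jumps, and the total is $O(t)$.

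Second, towers of size $1$ already contribute order $p/q$ to the count, so on its own it gives only a constant failure probability. We therefore let the allowed errors depend on a factor $u$, and show that a minimal repair cannot overshoot: the repaired chain still needs a factor larger than $u/(2t)$. This bounds the tail of the best factor in terms of itself.

\subsection{Simple reductions}

We start by removing the weights.

\begin{proof}[Theorem \ref{thm:ordered} implies Theorem \ref{thm:sharp}]
Order each $H\in\cH$ by decreasing weight. If the weights are $w_1\ge\dots\ge w_n$ and $w_{n+1}=0$, then for every $Y\subseteq X$,
\[
 \lambda_H(H\setminus Y)=\sum_{j=1}^n(w_j-w_{j+1})|H[j]\setminus Y|
 \le\delta(H,Y)\sum_{j=1}^n(w_j-w_{j+1})j=\delta(H,Y)\lambda_H(H).
\]
Hence $\delta(H,Y)\le2^{-s}$ implies $\lambda_H(Y)\ge1-2^{-s}$. Take $b=2s+2$. By Theorem \ref{thm:ordered} and Markov's inequality, $\min_H\delta(H,X_{440bp})>2^{-s}$ has probability at most $2^{1-b+s}=2^{-s-1}$. Since $440b\le1760s$, the theorem follows by monotonicity.
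\end{proof}

From now on, $p$, $\cH$ and $b$ are as in Theorem \ref{thm:ordered}. Note that $\cH\ne\emptyset$, since the empty family is $p$-small. Set
\[
 m=2b,\qquad q=220p,\qquad J=\{1,2^b,2^{2b},2^{3b},\dots\}.
\]
We may assume that $mq<1$, as otherwise $X_{440bp}=X$ and there is nothing to prove.

A \emph{chain} is a sequence $\bW=(W_1,\dots,W_m)$ with $W_1\subseteq\dots\subseteq W_m\subseteq X$, and we always put $W_0=\emptyset$. An element \emph{enters at step $k$} if it lies in $W_k\setminus W_{k-1}$. In the \emph{random chain}, the elements behave independently: each one enters at step $k$ with probability $q$ for every $k\in[m]$, and never enters with probability $1-mq$. Thus $W_m$ is distributed as $X_{440bp}$. For any chain, define
\[
 F(\bW)=\min_{G\in\cH}\ \max_{j\in J,\ 0\le k\le m}\ \frac{|G[j]\setminus W_k|}{2^{-k}j},
\]
so that $0\le F\le2^m$.

\begin{theo}\label{thm:chain}
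The random chain satisfies $\E F(\bW)\le2$.
\end{theo}

\begin{proof}[Theorem \ref{thm:chain} implies Theorem \ref{thm:ordered}]
Let $G$ attain the minimum in $F(\bW)$. Given $j\ge1$, choose $j'\in J$ with $j\le j'\le2^bj$. Then
\[
 |G[j]\setminus W_m|\le|G[j']\setminus W_m|\le2^{-m}j'F(\bW)\le2^{-b}jF(\bW).
\]
So $\delta(G,W_m)\le2^{-b}F(\bW)$, and we take expectations.
\end{proof}

\subsection{Towers of minimum fragments}

Fix a real number $u\ge1$. All the notions below depend on $u$.

\begin{defn}\label{def:witness}
Let $\bZ$ be a chain, let $\bt=(t_1,\dots,t_m)$ be a vector of nonnegative integers, and put $t_0=0$. A member $G\in\cH$ is a \emph{witness} for $(\bZ,\bt)$ if
\begin{equation}\label{eq:witness}
 |G[j]\setminus Z_k|\le(u2^{-k}j-t_k)_+\qquad\text{for all }j\in J\text{ and }0\le k\le m.
\end{equation}
\end{defn}

The inequalities with $k=0$ always hold, because $u\ge1$.

\begin{defn}
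Let $\bW$ be a chain and let $H\in\cH$. A chain $\bT$ with $T_m\subseteq H$ is a \emph{tower} for $(\bW,H)$ if the pair $(\bZ,\bt)$ given by
\[
 Z_k=W_k\cup T_k,\qquad t_k=|T_k|
\]
has a witness, which need not be $H$. We write $\bZ=\bW\cup\bT$, and call $|T_m|$ the \emph{size} of $\bT$. A tower is \emph{minimum} if it minimizes $t_1+\dots+t_m$ among the towers for $(\bW,H)$.
\end{defn}

Minimum towers exist, since $(H,\dots,H)$ is a tower with witness $H$. A tower of size $0$ exists only if $F(\bW)\le u$.

\subsection{Key properties of minimum towers}

Fix an integer $t\ge1$. For $k\in[m]$, let $j_k$ be the largest $j\in J$ with $u2^{-k}j<t$, and let $j_k=0$ if there is no such $j$. These numbers depend only on $u$, $t$ and $k$.

The first lemma locates a minimum tower using any witness.

\begin{lemma}\label{lem:contain}
Let $\bT$ be a minimum tower of size $t$ for $(\bW,H)$, and let $G$ be any witness for the associated pair $(\bZ,\bt)$. Then
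\[
 T_k\setminus T_{k-1}\subseteq G[j_k]\setminus Z_{k-1}\qquad\text{for every }k\in[m].
\]
\end{lemma}

\begin{proof}
Let $x\in T_k\setminus T_{k-1}$. Delete $x$ from $T_k$ and leave the other sets of $\bT$ unchanged. The result is still a chain. The only effects on $(\bZ,\bt)$ are that $t_k$ drops by $1$ and that $Z_k$ becomes $Z_k'=W_k\cup(T_k\setminus\{x\})$, which contains $Z_{k-1}$. By minimality, $G$ is no longer a witness, so \eqref{eq:witness} now fails for this $k$ and some $j\in J$.

The right side of that inequality has not decreased, so its left side has increased, necessarily by exactly $1$. Hence $x\in G[j]\setminus Z_k'\subseteq G[j]\setminus Z_{k-1}$. If $u2^{-k}j\ge t_k$, the right side would also have increased by $1$, and the inequality would still hold. Therefore $u2^{-k}j<t_k\le t$, which gives $j\le j_k$.
\end{proof}

For a chain $\bZ$, let $\cS_t(\bZ)$ be the set of chains $\bT$ that are minimum towers of size $t$ for some $(\bW,H)$ with $\bW\cup\bT=\bZ$. The next lemma is where we use the sparsity of $J$.

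\begin{lemma}\label{lem:count}
For every chain $\bZ$, we have $|\cS_t(\bZ)|\le\binom{8t}{t}$.
\end{lemma}

\begin{proof}
Put $n_k=\lfloor u2^{1-k}j_k\rfloor$. Each nonzero number $2^{-k}j_k$ is less than $t/u$ and is a power of $2$ with exponent congruent to $-k$ modulo $b$. As $k$ runs through $[2b]$, no power occurs more than twice. The powers of $2$ below $t/u$, including those with negative exponent, sum to less than $2t/u$. Hence
\[
 n_1+\dots+n_m\le2u\sum_{k=1}^m2^{-k}j_k<8t.
\]

Now fix a vector $\bt$ that arises from a member of $\cS_t(\bZ)$, and fix one witness $G$ for $(\bZ,\bt)$. By \eqref{eq:witness} at index $k-1$, we have $|G[j_k]\setminus Z_{k-1}|\le n_k$. Lemma \ref{lem:contain} applies with this same $G$ to every $\bT\in\cS_t(\bZ)$ with vector $\bt$, so there are at most $\prod_k\binom{n_k}{t_k-t_{k-1}}$ such $\bT$. The numbers $n_k$ do not depend on $\bt$, so summing over $\bt$ with Vandermonde's identity gives
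\[
 |\cS_t(\bZ)|\le\sum_{0=t_0\le t_1\le\dots\le t_m=t}\ \prod_{k=1}^m\binom{n_k}{t_k-t_{k-1}}
 =\binom{n_1+\dots+n_m}{t}\le\binom{8t}{t}.\qedhere
\]
\end{proof}

The last lemma says that a minimum tower cannot bring $F$ far below $u$.

\begin{lemma}\label{lem:self}
If $\cS_t(\bZ)\ne\emptyset$, then $2tF(\bZ)>u$.
\end{lemma}

\begin{proof}
Let $\bT\in\cS_t(\bZ)$, and suppose that $2tF(\bZ)\le u$. Then some $G\in\cH$ satisfies
\begin{equation}\label{eq:toogood}
 2t\,|G[j]\setminus Z_k|\le u2^{-k}j\qquad\text{for all }j\in J\text{ and }0\le k\le m.
\end{equation}
Whenever $n=|G[j]\setminus Z_k|$ is positive, we get $n+t_k\le n+t\le2tn\le u2^{-k}j$. So $G$ is a witness for $(\bZ,\bt)$. On the other hand, for each $k\in[m]$, \eqref{eq:toogood} at index $k-1$ gives
\[
 2t\,|G[j_k]\setminus Z_{k-1}|\le u2^{1-k}j_k<2t,
\]
so $G[j_k]\setminus Z_{k-1}$ is empty. Lemma \ref{lem:contain} now forces $T_m=\emptyset$, contradicting $t\ge1$.
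\end{proof}

\subsection{Proof of Theorem \ref{thm:chain}}

Let $\bW$ be the random chain, and write $F=F(\bW)$. For $t\ge1$, let $\cT_t(\bW)$ be the set of chains that are minimum towers of size $t$ for $(\bW,H)$ for some $H\in\cH$.

If $F>u$, every tower has positive size, so the sets $T_m$ with $\bT\in\bigcup_{t\ge1}\cT_t(\bW)$ cover $\cH$. As $\cH$ is not $p$-small, it follows that $\sum_{t\ge1}p^t|\cT_t(\bW)|>1/2$ on this event. Therefore
\begin{equation}\label{eq:cover}
 \P(F>u)\le2\sum_{t\ge1}p^t\,\E|\cT_t(\bW)|.
\end{equation}

Fix a chain $\bZ$ and $\bT\in\cS_t(\bZ)$. The event $\bW\cup\bT=\bZ$ requires $\bW$ and $\bZ$ to agree outside $T_m$. The event $\bW=\bZ$ is the intersection of that agreement with an independent event of probability $q^t$, namely that each element of $T_m\subseteq Z_m$ enters $\bW$ at the step at which it enters $\bZ$. Thus
\[
 \P(\bW\cup\bT=\bZ)\le q^{-t}\,\P(\bW=\bZ).
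\]
Every $\bT\in\cT_t(\bW)$ belongs to $\cS_t(\bW\cup\bT)$, so Lemmas \ref{lem:count} and \ref{lem:self} give
\[
 \E|\cT_t(\bW)|\le\sum_{\bZ}\sum_{\bT\in\cS_t(\bZ)}\P(\bW\cup\bT=\bZ)
 \le\binom{8t}{t}q^{-t}\,\P(2tF>u).
\]
Since $\binom{8t}{t}\le(8e)^t\le22^t$ and $q=220p$, substituting into \eqref{eq:cover} yields
\[
 \P(F>u)\le2\sum_{t\ge1}10^{-t}\,\P(2tF>u).
\]
This holds for every $u\ge1$, and $F$ does not depend on $u$. Integrating over $u\in[1,\infty)$, we obtain
\[
 \E F-1\le\int_1^\infty\P(F>u)\,du\le4\sum_{t\ge1}t\,10^{-t}\,\E F=\frac{40}{81}\,\E F.
\]
As $F$ is bounded, we conclude that $\E F\le81/41<2$. This proves Theorem \ref{thm:chain}, and with it Theorems \ref{thm:ordered} and \ref{thm:sharp}. \qed

\end{document}
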